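# First-order ordering transition of the three-dimensional random-field Potts model with spread-out couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground-state computations for the three-dimensional Potts model in Gaussian random fields indicate a continuous transition for three and four states. They leave open whether a first-order transition can survive down to zero temperature. We prove that it does, for every number of states $q\ge3$ and every dimension $d\ge3$, once the finite range $R$ of the ferromagnetic coupling exceeds a threshold $R_0(d,q)$. The bond energy and the magnetization jump on every ray of the disorder–temperature plane, including the axis $T=0$, and $q+1$ phases coexist at the jump. We determine the transition point up to $O(R^{-1/2})$ and the jumps up to $O(R^{-1/8})$. The fields are not assumed to be weak. In particular, the three-dimensional four-state model has a discontinuous ground-state transition at large finite range. The nearest-neighbor case is not decided by our argument.

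## I. INTRODUCTION

Quenched disorder tends to weaken first-order transitions [1]. In two dimensions, random fields forbid any jump of the magnetization [2]. In three dimensions, ferromagnetic order survives weak fields [3,4], and the order of the transition has to be determined model by model.

For the random-field Potts model (RFPM) this question is four decades old. Mean-field theory gives a first-order transition for $q\ge3$ [5,6], as does a $1/q$ expansion [7]. Blankschtein, Shapir and Aharony argued, however, that fluctuations probably make the cases $q=3,4$ continuous in $d=3$ [6], and early simulations gave some support to this for $q=3$ [8]. The strongest evidence comes from quasi-exact ground states of the nearest-neighbor model. These indicate a continuous transition for $q=3$ [9] and, in the work of Kumar and Weigel, for $q=4$, with $\nu=1.55(2)$ and $\beta=0.061(2)$ [10]. Reference [10] infers a tricritical point at intermediate disorder, and asks whether some value of $q$ makes the transition discontinuous even at $T=0$.

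Existing theorems do not settle this. Ding and Zhuang [4] proved order in the RFPM at low temperature and weak disorder, and Chen *et al.* [11] generalized their method. Both works need a symmetry relating the competing phases, and none relates the ferromagnet to the paramagnet. Without disorder, first-order transitions for all $q\ge3$ are known for long-range reflection-positive couplings [12] and for large finite range [13]. The latter result, by Gobron and Merola, is the closest predecessor of ours. With random fields, the mean-field transition is known to remain discontinuous for a weak discrete field [14].

Here we keep the spins and the field distribution of Ref. [10] and let each spin interact with all others within distance $R$. For large $R$ we prove that the transition is of first order, for all $q\ge3$ and all ratios of disorder to temperature. The proof is an induction over length scales that needs neither a symmetry between the phases nor a cluster expansion. It borrows Kac coarse graining [15], the notion of a stable phase [16], conditional free energies [2], the chaining of domain shapes [17,4], and De Giorgi's device of cutting along a cheap layer.

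Section II defines the model and its block description. Section III states and proves the theorem, and Sec. IV discusses its scope. Two lemmas are proved in the appendices.

## II. MODEL AND METHODS

### A. Random-field Potts model

Each site $x$ of a periodic box in $\mathbb Z^d$ carries a color $s_x\in\{1,\dots,q\}$, represented by the unit vector $S_x=e_{s_x}\in\mathbb R^q$. The Hamiltonian is

$$
\mathcal H=-\frac J2\sum_{x,y}K_{xy}\,S_x\cdot S_y-\sum_x h_x\cdot S_x. \tag{1}
$$

Here $K_{xy}=1/z$ if $0<\|x-y\|_1\le R$ and $K_{xy}=0$ otherwise, where $z$ is the number of such neighbors. The components $h_x^\alpha$ are independent centered Gaussians of variance $\Delta^2$. For $R=1$ this is the model of Ref. [10], with bond strength $J/2d$.

Only $\Delta/J$ and $T/J$ matter. We therefore fix $\Delta,T\ge0$ with $\Delta+T=1$ and vary $J$, which traces out a ray of the phase diagram. At $T=0$, free energies are minimal energies, and the Gibbs state is the almost surely unique ground state.

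Let $f(J,H)$ be the quenched free energy per site in the thermodynamic limit, with an extra uniform field $H$ on color 1. It is concave. Define

$$
B_\pm(J)=-2\partial_J^\pm f(J,0),\qquad \rho_+(J)=-\partial_H^+f(J,0),\qquad m(J)=\frac{q\rho_+(J)-1}{q-1}.
$$

Thus $B$ is the fraction of satisfied bonds, proportional to the bond energy, and $m$ is the spontaneous magnetization.

A *state* $\nu$ is a disorder-dependent distribution of the spins. We write $\mathbb E$ for the average over disorder and spins, and $\overline{\mathbb E}$ if a spatial average is included. The free energy per site of $\nu$ is $f[\nu]$, and its fraction of satisfied bonds is $B[\nu]$.

An *equilibrium sequence* at $J$ is a sequence of states on growing tori with $f[\nu]\to f(J,0)$. By the Gibbs variational principle, the limit points of $B[\nu]$ along such a sequence lie in $[B_-,B_+]$, and those of the fraction of color 1 are at most $\rho_+$. Each of these three extreme values is attained, by Gibbs states at slightly shifted parameters.

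### B. Mean-field theory

For $v\in\mathbb R^q$ and a probability vector $\rho$, let

$$
\Phi(v)=\mathbb E\,T\ln\sum_\alpha e^{(v_\alpha+h^\alpha)/T},\qquad \psi_J(\rho)=\frac J2|\rho|^2-\Phi(J\rho).
$$

Define $M(u)=(\partial_1\Phi-\partial_2\Phi)(ue_1)$ and

$$
\frac1{J_0}=\max_{u>0}\frac2{u^2}\int_0^uM(t)\,dt. \tag{2}
$$

At $T=0$, one has $M(u)=(qp(u)-1)/(q-1)$ with $p(u)=\int F'(t-u)F(t)^{q-1}dt$, where $F$ is the standard normal distribution function.

**Lemma 1.** *Let $q\ge3$, $J\ge J_0$ and $\rho^0=(1/q,\dots,1/q)$. There is $m_{\rm MF}(J)\in(0,1)$ such that the global minimizers of $\psi_J$ are*

$$
\rho^a=(1-m_{\rm MF})\rho^0+m_{\rm MF}\,e_a,\qquad a=1,\dots,q,
$$

*together with $\rho^0$ if $J=J_0$. They satisfy $\rho^a=\nabla\Phi(J\rho^a)$. Moreover, $\psi_J-\min\psi_J$ is at least $c>0$ times the squared distance to the set of minimizers. At $J=J_0$, the numbers $c$, $J_0$, $1/J_0$ and $m_0:=m_{\rm MF}(J_0)$ are bounded below by positive constants depending only on $q$.*

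The proof is in Appendix A. From now on $\rho^0,\dots,\rho^q$ are the minimizers at $J_0$, and $f_0=\min\psi_{J_0}$. Note that $|\rho^1|^2=1/q+(1-1/q)m_0^2$.

### C. Block variables

Put $\varepsilon=R^{-1/2}$. Constants $c,C>0$ depend only on $d$ and $q$, and $\varepsilon$ is assumed small in terms of them.

Divide the lattice into cubic *cells* of side $r=\lfloor\sqrt R\rfloor$, and group the cells into *blocks* of side $b=r\lceil R/r\rceil$. The torus has $L^d$ blocks, with $L$ a power of 4, and its quenched free energy per site is $f_L$. Blocks are labeled by $i\in\mathbb Z^d$ through periodic extension, and distances between them are in the maximum norm. Only blocks at distance one, written $i\sim j$, interact. Connectedness refers to this adjacency. For a set $A$ of blocks, $\partial A$ denotes the blocks of $A$ with a neighbor outside $A$.

Let $\rho_x$ be the average of $S$ over the cell containing $x$, and set

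$$
D_i^a=b^{-d}\sum_{x\in i}|\rho_x-\rho^a|^2,\qquad w_i=\min_aD_i^a,\qquad W_{ij}=b^{-d}\sum_{x\in i,\,y\in j}K_{xy}|\rho_x-\rho_y|^2.
$$

All $D_i^a$ are at most 2. The *label* $\sigma_i\in\{0,\dots,q\}$ is the minimizing $a$, with ties broken by a fixed rule.

We measure energies in units of $b^d$, so the temperature becomes $\vartheta=Tb^{-d}\le\varepsilon$. For a function $X$ of the spins in some blocks, write $\mathsf F[X]=-\vartheta\ln\sum e^{-X/\vartheta}$.

Replacing $K_{xy}$ by its average over pairs of cells changes each row by at most $Cr/R\le C\varepsilon$ in the $\ell^1$ norm. For $i\sim j$ define

$$
V_{ij}=Jb^{-d}\sum_{x\in i,\,y\in j}K_{xy}\Big(\tfrac12|\rho_x|^2+\tfrac12|\rho_y|^2-S_x\cdot S_y\Big)+C\varepsilon,
$$

and collect all remaining terms into single-block energies $U_i$. For bounded $J>0$ we obtain the exact decomposition $b^{-d}\mathcal H=\sum_iU_i+\sum_{\{i\sim j\}}V_{ij}$, with

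$$
\tfrac J2W_{ij}\le V_{ij}\le\tfrac J2W_{ij}+C\varepsilon,\qquad
U_i=\tfrac J4W_{ii}-b^{-d}\sum_{x\in i}\big(\tfrac J2|\rho_x|^2+h_x\cdot S_x\big)+O(\varepsilon). \tag{3}
$$

The error term does not involve the fields. Hence every free energy below is $\varepsilon|A|^{1/2}$-Lipschitz in the standard Gaussians that generate the fields in a set $A$ of blocks. We use Gaussian concentration [18]: a $\kappa$-Lipschitz function has variance at most $\kappa^2$, and deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2\kappa^2}$.

**Lemma 2.** *Let $J=J_0+O(\varepsilon)$. There are constants $C_0,c_1>0$ such that:*

(a) *$0\le V_{ij}\le C_0(D_i^a+D_j^a+2\varepsilon)$ for every $a$, and $\mathbf 1(\sigma_i\ne\sigma_j)\le C(w_i+w_j+V_{ij})$.*

(b) *$\zeta_i:=\mathsf F[U_i-c_1w_i]$ satisfies $\mathbb E\zeta_i\ge f_0-C\varepsilon$.*

(c) *For each $a$ there is a product state with $\mathbb ED_i^a\le\varepsilon$ and $f[\nu]=f_0-\frac12(J-J_0)|\rho^a|^2$.*

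(d) *$f_L=f_0+O(\varepsilon)$, and every state satisfies*

$$
\overline{\mathbb E}\Big(w_i+\sum_{j\sim i}V_{ij}\Big)+\Big|B[\nu]-\overline{\mathbb E}|\rho_x|^2\Big|\le C\big(f[\nu]-f_L+\varepsilon\big). \tag{4}
$$

*Proof.* (a) The first claim follows from (3). For the second, use

$$
|\rho^{\sigma_i}-\rho^{\sigma_j}|^2\le3\big(|\rho^{\sigma_i}-\rho_x|^2+|\rho_x-\rho_y|^2+|\rho_y-\rho^{\sigma_j}|^2\big).
$$

Sum this with weights $K_{xy}$ over $x\in i$ and $y\in j$. The total weight is at least $cb^d$.

(b) Split a block into a bounded number of boxes so small that all sites in equal or touching boxes interact. Chaining through these boxes gives $b^{-2d}\sum_{x,y\in i}|\rho_x-\rho_y|^2\le CW_{ii}$. Bound $w_i$ by $D_i^a$ for the minimizer $\rho^a$ nearest to $\rho_y$, and average over $y$. Lemma 1 then gives

$$
w_i\le CW_{ii}+Cb^{-d}\sum_{x\in i}\big(\psi_{J_0}(\rho_x)-f_0\big).
$$

In each cell $\sum_x|\rho_x|^2=\sum_x\rho_x\cdot S_x$. So for small $c_1$,

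$$
U_i-c_1w_i\ge f_0-C\varepsilon+b^{-d}\sum_{x\in i}\big[\Phi(J_0\rho_x)-(J_0\rho_x+h_x)\cdot S_x\big].
$$

The last sum decouples over cells. In a cell of $N=r^d$ sites, $\rho$ takes at most $(N+1)^q$ values. Fix $\rho$ and sum over the spins without constraint. In the original units, the free energy of the cell is then at least

$$
-Tq\ln(N+1)+\min_\rho\sum_x\big[\Phi(J_0\rho)-\Phi_x(J_0\rho)\big],
$$

where $\Phi_x$ is $\Phi$ before averaging over $h_x$. Each sum is centered and $\sqrt N$-Lipschitz. The expectation is therefore at least $-C\sqrt{N\ln N}\ge-C\varepsilon N$.

(c) Draw the spins independently with weights $e^{(J_0\rho^a+h_x)\cdot S_x/T}$. After averaging over the fields, they are independent with mean $\nabla\Phi(J_0\rho^a)=\rho^a$. Both claims follow by direct evaluation.

(d) Subadditivity of entropy and (b) give $f[\nu]\ge f_0-C\varepsilon+c\,\overline{\mathbb E}(w_i+\sum_jV_{ij})$, while (c) gives $f_L\le f_0+C\varepsilon$. Finally,

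$$
B[\nu]=\overline{\mathbb E}|\rho_x|^2-\tfrac12\overline{\mathbb E}\Big(W_{ii}+\sum_{j\sim i}W_{ij}\Big)+O(\varepsilon),\qquad W_{ii}\le4w_i. \qquad\square
$$

### D. Analysis of fluctuations

Let $Q$ be a cube of $\ell^d$ blocks, where $\ell=n^2$ and $n\ge2$ is a power of 2. Call $\Sigma\subset Q$ *admissible* if it contains $\partial Q$ and each of its components has at least $n$ blocks.

**Lemma 3.** *There are at most $e^{CP}$ admissible sets of size $P$. Let $d\ge3$, and let $G(A)$, $A\subset Q$, be random variables with $G(\emptyset)=0$ and*

$$
\mathbb P\big(|G(A)-G(A')|>u\big)\le4\exp\Big(-\frac{u^2}{8\varepsilon^2|A\triangle A'|}\Big). \tag{5}
$$

*Then there is a random variable $Z\ge0$ with $\mathbb EZ\le C\varepsilon\ell^{d-1}$ such that $|G(A)|\le C\varepsilon|\Sigma|+Z$ for all admissible $\Sigma$ and all $A$ with $\partial A\subset\Sigma$.*

The proof is in Appendix B. The next lemma lets us treat $T>0$ like $T=0$. Let $\mu$ be the Gibbs state on the torus, and $\mu(s_Q)$ its marginal on $Q$ at fixed fields.

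**Lemma 4.** *Let $\Xi$ be a finite-valued function of the whole spin configuration, and suppose $\sum_\Xi e^{-\lambda(\Xi)}\le1$. For each value of $\Xi$, let $X_\Xi$ be a function of the spins in $Q$ and of the fields. Then, under $\mu$,*

$$
X_\Xi(s_Q)+\vartheta\ln\mu(s_Q)\ge\mathsf F[X_\Xi]-\vartheta\lambda(\Xi)-Z,\qquad Z\ge0,\quad\mathbb EZ\le\vartheta.
$$

*Proof.* At $T=0$ the terms with $\vartheta$ are absent and the claim is trivial. Otherwise let $Z'=\mathsf F[X_\Xi]-\vartheta\lambda(\Xi)-X_\Xi-\vartheta\ln\mu(s_Q)$. Since $\mu(s_Q,\Xi)\le\mu(s_Q)$, we have $\mathbb Ee^{Z'/\vartheta}\le\sum_\Xi e^{-\lambda(\Xi)}\le1$. Take $Z=\max(Z',0)\le\vartheta e^{Z'/\vartheta}$. $\square$

## III. RESULTS

### A. Order of the transition

**Theorem.** *Let $d\ge3$ and $q\ge3$. There are $R_0$ and $C$, depending only on $d$ and $q$, with the following property. For all $R\ge R_0$ and all $\Delta,T\ge0$ with $\Delta+T=1$, there is a coupling $J_c$ with $|J_c-J_0|\le CR^{-1/2}$ such that, with $\delta=CR^{-1/8}$:*

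(i) *The bond energy jumps:*

$$
\big|B_-(J_c)-\tfrac1q\big|\le\delta,\qquad\Big|B_+(J_c)-B_-(J_c)-\big(1-\tfrac1q\big)m_0^2\Big|\le\delta.
$$

(ii) *The magnetization jumps: $m(J)\le\delta$ for all $0<J<J_c$, whereas $|m(J_c)-m_0|\le\delta$.*

(iii) *At $J_c$ there is, for each $a=0,\dots,q$, an equilibrium sequence with $\overline{\mathbb E}|\rho_x-\rho^a|^2\le\delta^2$.*

*Moreover, for fixed $\Delta$, $T$ and $J>J_0$, one has $m(J)\to m_{\rm MF}(J)$ as $R\to\infty$.*

Since $m_0$ is bounded below uniformly, the jumps are nonzero on all rays for one and the same $R_0$.

We begin by tuning the coupling on a finite torus. The function $B_L(J)=-2f_L'(J)$ is nondecreasing and continuous. At $T=0$, continuity follows from uniqueness of the ground state.

The free energy formula in Lemma 2(c) holds for every $J$. Together with $f_L(J_0)\ge f_0-C\varepsilon$ and concavity, it gives for $t>0$

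$$
B_L(J_0+t)\ge|\rho^1|^2-C\varepsilon/t,\qquad B_L(J_0-t)\le1/q+C\varepsilon/t.
$$

Hence there is $J_L=J_0+O(\varepsilon)$ with $B_L(J_L)=\frac12(1/q+|\rho^1|^2)$. Through Sec. III D we set $J=J_L$ and $f=f_L(J_L)$, and probabilities refer to the disorder and the Gibbs state $\mu$.

Let $I$ be the set of blocks that have a neighbor with a different label. Equation (4) and Lemma 2(a) give

$$
\mathbb Ew_i\le C\varepsilon,\qquad\mathbb P(i\in I)\le C\varepsilon. \tag{6}
$$

Equation (4) and the choice of $J_L$ also give $\mathbb P(\sigma_i=0)=\frac12+O(\sqrt\varepsilon)$. Ties between labels require $w_i\ge c$, so they have probability $O(\varepsilon)$. By color symmetry,

$$
\mathbb P(\sigma_i=a)\ge\frac1{3q}\qquad(a=0,\dots,q). \tag{7}
$$

All phases are thus present. We must show that they do not mix on any fixed scale.

### B. Free energy of domains

For a finite set $A$ of blocks define

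$$
\mathcal H_A=\sum_{i\in A}U_i+\sum_{\{i\sim j\}\subset A}V_{ij},\qquad
\mathcal H_A^a=\mathcal H_A+C_0\sum_{i\in A,\ j\notin A,\ j\sim i}(D_i^a+\varepsilon),
$$

and let $E_a(A)=\mathsf F[\mathcal H_A^a]$. By Lemma 2(a), the boundary penalties dominate the bonds. So $E_a$ is subadditive on disjoint sets.

Let $Q$ be a cube whose side $\ell\le L/4$ is a power of 4. Its translates tile the torus, so

$$
\mathbb EE_a(Q)\ge f\ell^d. \tag{8}
$$

In the other direction, $V\ge0$ and subadditivity of entropy give

$$
\mathbb E\,\Omega_Q\le f\ell^d,\qquad\text{where }\ \Omega_Q=\mathcal H_Q+\vartheta\ln\mu(s_Q). \tag{9}
$$

We measure the stability of phase $a$ at scale $\ell$ by

$$
Y_a(Q)=\mathsf F\Big[\mathcal H_Q^a+\frac1\ell\sum_{i\in Q}D_i^a\Big],\qquad
\tau_a(\ell)=\frac{\mathbb EY_a(Q)-f\ell^d}{\ell^{d-1}}\ge0.
$$

Let $\eta\ge\sqrt\varepsilon$ be a small number, to be fixed in Sec. III D. No constant will depend on $\eta$.

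**Lemma 5.** *Suppose $\tau_a(\ell)\le\eta$. Then there is a periodic state with $f[\nu]\le f+\eta/\ell$ and $\overline{\mathbb E}D_i^a\le\eta$. Also, for every finite $A$,*

$$
\mathbb EE_a(A)\le(f+\eta/\ell)|A|+C\eta|\partial A|. \tag{10}
$$

*Proof.* In each tile of side $\ell$, use independently the Gibbs distribution that defines $Y_a$. Its mean free energy for $\mathcal H_Q^a$, plus $\ell^{-1}\mathbb E\sum_QD_i^a$, equals $f\ell^d+\tau_a\ell^{d-1}$. The first term is at least $f\ell^d$ by (8). Both bounds on the state follow.

Now use the marginal of this state on $A$ as a trial state. Its entropy is at least the sum, over $i\in A$, of the entropy of block $i$ conditioned on all lexicographically earlier blocks of its tile. Also,

$$
\mathcal H_A\le\sum_{i\in A}\Big(U_i+\tfrac12\sum_{j\sim i}V_{ij}\Big).
$$

Average over the $\ell^d$ shifts of the tiling. Each block of $A$ then contributes at most $f+\eta/\ell$, and the penalty contributes at most $C\eta|\partial A|$. $\square$

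Suppose now that $Q$ has side $\ell\ge4$ and that $\tau_a(\ell/4)\le\eta$. For $A\subset Q$, put

$$
G_a(A)=\mathbb E\big[E_a(Q)\,\big|\,\text{fields in }A\big]-\mathbb EE_a(Q).
$$

Average the inequality $E_a(Q)\le E_a(A)+E_a(Q\setminus A)$ over the fields outside $A$. Apply (8) to $Q$, and apply (10) at scale $\ell/4$ to $Q\setminus A$. For every realization of the fields, this gives

$$
E_a(A)\ge f|A|+G_a(A)-C\eta\big(|\partial A|+\ell^{d-1}\big). \tag{11}
$$

If $A'\subset A$, then conditionally on the fields in $A'$, the difference $G_a(A)-G_a(A')$ is centered and $\varepsilon|A\setminus A'|^{1/2}$-Lipschitz. Comparing two arbitrary sets through their intersection shows that $G_a$ satisfies (5). So does $G_*(A)=\sum_{i\in A}(\zeta_i-\mathbb E\zeta_i)$.

### C. Interface cost

**Removing small droplets.** Fix an integer $k\ge1$, chosen below in terms of $d$ and $q$. A *contour* is a component of the $k$-neighborhood of $I$. At scale $\ell=n^2$, call it *small* if its diameter is less than $n$, and *large* otherwise. The *hull* of a small contour is the contour together with its holes.

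The blocks that touch a hull from outside form a connected set [19]. They do not belong to $I$, so they share one label. Hulls of different contours are either nested or non-adjacent, and a small hull contains no large contour.

Define $\bar\sigma$ by filling each maximal small hull with its surrounding label and leaving $\sigma$ unchanged elsewhere. Then $\bar\sigma=\sigma$ on large contours. The set of blocks with a neighbor of different $\bar\sigma$ is exactly $\bar I$, the part of $I$ lying in large contours.

Let $I_Q\subset\bar I$ consist of the blocks of $Q$ that have such a neighbor within $Q$. Put

$$
\Theta_Q=\sum_{i\in\partial Q}D_i^{\bar\sigma_i}.
$$

**Lemma 6.** *If $\tau_a(\ell/4)\le\eta$ for all $a$, then*

$$
\Omega_Q\ge f\ell^d+c|I_Q|-C\eta\ell^{d-1}-C\Theta_Q-Z_Q, \tag{12}
$$

*where $Z_Q\ge0$ and $\mathbb EZ_Q\le C\varepsilon\ell^{d-1}$.*

*Proof.* Let $\Sigma$ be the part of $Q$ within distance $k$ of $I_Q\cup\partial Q$. A component of $\Sigma$ that does not contain $\partial Q$ contains an entire large contour. Hence $\Sigma$ is admissible. Also $|\Sigma|\le C(|I_Q|+\ell^{d-1})$.

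*Choice of a layer.* Let $\Gamma_t$ be the part of $Q$ within distance $t$ of $I_Q$, and set $N_t=|I_Q|+\sum_{i\in\Gamma_t}w_i$. Every block of $I_Q$ has a neighbor in $I_Q$ with a different label. Lemma 2(a) therefore gives

$$
c_1\sum_{i\in\Gamma_t}w_i+\sum_{\{i\sim j\}\subset\Gamma_t}V_{ij}\ge c_2N_t,
$$

with $c_2>0$ independent of $t$ and $k$.

Put $\theta=c_2/(2\cdot3^dC_0)$ and choose $k$ such that $(1+\theta)^k>3(2k+1)^d$. Since $|I_Q|\le N_t\le3(2t+1)^d|I_Q|$, some $t<k$ satisfies $N_{t+1}\le(1+\theta)N_t$. Take the first such $t$, and define

$$
\Gamma=\Gamma_t,\qquad A_a=\{i\in Q\setminus\Gamma:\bar\sigma_i=a\}.
$$

A block of $\partial A_a$ lies either in $\partial Q$ or in $\Gamma_{t+1}\setminus\Gamma_t$. In the second case it belongs to a large contour, so $D_i^a=w_i$. Hence $\partial A_a\subset\Sigma$, and

$$
\sum_a\big(\mathcal H_{A_a}^a-\mathcal H_{A_a}\big)\le3^dC_0\big(\theta N_t+\Theta_Q+\varepsilon|\Sigma|\big).
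$$

Dropping the nonnegative bonds between the pieces, we obtain

$$
\mathcal H_Q\ge X_\Xi+\frac{c_2}2|I_Q|-C\Theta_Q-C\varepsilon|\Sigma|, \tag{13}
$$

where $\Xi=(\bar\sigma|_Q,t)$ and

$$
X_\Xi=\sum_{i\in\Gamma}(U_i-c_1w_i)+\sum_a\mathcal H_{A_a}^a.
$$

*Free energy of the pieces.* The values of $\bar\sigma$ on $\Sigma$ determine it on $Q$. By the count in Lemma 3, we may therefore apply Lemma 4 with $\lambda(\Xi)=C|\Sigma|$. The pieces of $X_\Xi$ involve disjoint sets of spins, so

$$
\mathsf F[X_\Xi]=\sum_{i\in\Gamma}\zeta_i+\sum_aE_a(A_a)\ge f\ell^d-C\eta|\Sigma|+G_*(\Gamma)+\sum_aG_a(A_a).
$$

Here we used Lemma 2(b,d), Eq. (11), and $|\Sigma|\ge\ell^{d-1}$. Lemma 3 bounds the $q+2$ fluctuation terms.

Combining this with (13) and Lemma 4, the total error is at most $C\eta|\Sigma|+C\Theta_Q+Z_Q$. For small $\eta$, the part of $C\eta|\Sigma|$ proportional to $|I_Q|$ is absorbed by $c_2|I_Q|/2$. $\square$

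### D. Stability at all scales

Let $\pi_n$ be the probability that a given block belongs to $I$ and its contour has diameter at least $n$.

**Proposition.** *There is a constant $C_*$ such that, with $\eta=2C_*\sqrt\varepsilon$,*

$$
\tau_a(\ell)\le\eta\quad(a=0,\dots,q),\qquad\pi_{\sqrt\ell}\le1/\ell \tag{14}
$$

*for every $\ell\le L/4$ that is a power of 4.*

*Proof.* For $\ell=1$, Lemma 2(a,c,d) gives $\tau_a(1)\le C\varepsilon\le\eta$, and $\pi_1\le1$. Let $\ell=n^2\ge4$, and assume (14) at all smaller scales.

*Step 1: small droplets are rare.* A contour $\gamma$ with diameter in $[p,2p)$ has a hull of at most $2p|\gamma|\le Cp|\gamma\cap I|$ blocks. By translation invariance, (6) and the induction hypothesis,

$$
\mathbb P(\bar\sigma_i\ne\sigma_i)\le C\sum_{p=1,2,4,\dots,n/2}p\,\pi_p\le C\sum_{p=1,2,4,\dots}\min(\varepsilon p,1/p)\le C\sqrt\varepsilon. \tag{15}
$$

It follows that $\mathbb ED_i^{\bar\sigma_i}\le C\sqrt\varepsilon$ and $\mathbb E\Theta_Q\le C\sqrt\varepsilon\,\ell^{d-1}$.

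*Step 2: large contours are rare.* Taking expectations in (12) and using (9) gives $\mathbb E|I_Q|\le C\eta\ell^{d-1}$. Since $\mathbb E|I_Q|\ge(\ell-2)^d\pi_n$,

$$
\pi_n\le C\eta/\ell\le1/\ell. \tag{16}
$$

*Step 3: most cubes are nearly pure.* Let $Q^+$ be a cube of side $2\ell$, put $\omega=\eta^{1-1/(2d)}$, and consider the event

$$
\mathcal P=\{|\bar I\cap Q^+|\le\omega\ell^{d-1}\}.
$$

By (16) and Markov's inequality, $\mathbb P(\mathcal P^c)\le C\eta^{1/(2d)}$.

We use the isoperimetric inequality in a cube [20]: a subset $A$ filling at most half of the cube is joined to the rest of the cube by at least $c|A|^{(d-1)/d}$ edges. On $\mathcal P$, one value of $\bar\sigma$ therefore occupies all of $Q^+$ except for at most

$$
C\omega^{d/(d-1)}\ell^d\le C\eta^{1+1/(2d)}\ell^d \tag{17}
$$

blocks. Let $\mathcal P_a$ be the part of $\mathcal P$ on which this value is $a$. Equations (7), (15) and (17) give $\mathbb P(\mathcal P_a)\ge1/(4q)$ for each $a$.

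*Step 4: the bound reproduces itself.* Let $Q$ run over the $\ell^d$ translates of a corner cube of $Q^+$ by vectors in $\{0,\dots,\ell-1\}^d$. Denote the average over them by $\operatorname{av}$. Put

$$
\Pi_Q^a=\mathcal H_Q^a-\mathcal H_Q+\frac1\ell\sum_{i\in Q}D_i^a.
$$

A given block lies in $\partial Q$ for at most $C\ell^{d-1}$ translates. Hence

$$
\operatorname{av}\Pi_Q^a\le C\varepsilon\ell^{d-1}+\frac C\ell\sum_{i\in Q^+}D_i^a.
$$

Since $D_i^a\le D_i^{\bar\sigma_i}+2\cdot\mathbf 1(\bar\sigma_i\ne a)$, Step 1 and (17) imply

$$
\sum_a\mathbb E\big[\mathbf 1_{\mathcal P_a}\operatorname{av}\Pi_Q^a\big]\le C\big(\sqrt\varepsilon+\eta^{1+1/(2d)}\big)\ell^{d-1}.
$$

On $\mathcal P_a$ we use Lemma 4 with constant $\Xi$. It gives $\Omega_Q\ge Y_a(Q)-\Pi_Q^a-Z$ with $Z\ge0$ and $\mathbb EZ\le\varepsilon$. Concentration gives $\mathbb E|Y_a-\mathbb EY_a|\le\varepsilon\ell^{d/2}\le\varepsilon\ell^{d-1}$.

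On $\mathcal P^c$ we use (12), which gives

$$
\mathbb E\big[\mathbf 1_{\mathcal P^c}(\Omega_Q-f\ell^d)\big]\ge-C\big(\eta\,\mathbb P(\mathcal P^c)+\sqrt\varepsilon\big)\ell^{d-1}.
$$

Adding these contributions and using (9), we find

$$
0\ge\ell^{1-d}\,\mathbb E\operatorname{av}(\Omega_Q-f\ell^d)\ge\sum_a\mathbb P(\mathcal P_a)\,\tau_a(\ell)-C\big(\sqrt\varepsilon+\eta^{1+1/(2d)}\big).
$$

All $\tau_a(\ell)$ are nonnegative, and $\mathbb P(\mathcal P_a)\ge1/(4q)$. Therefore

$$
\tau_a(\ell)\le C_*\big(\sqrt\varepsilon+\eta^{1+1/(2d)}\big),
$$

where $C_*\ge1$ depends only on $d$ and $q$. For $\eta=2C_*\sqrt\varepsilon$ and small $\varepsilon$, the right side is at most $\eta$. $\square$

### E. Bond energy and order parameter

Let $J_c$ be a limit point of $J_L$ as $L\to\infty$. At fixed $\ell$, the quantities $\mathbb EY_a$ and $\mathbb EE_a$ are continuous in $J$, and $f_L(J_L)\to f(J_c,0)$ along the subsequence. So (8) and $\tau_a(\ell)\le\eta$ hold at $J_c$, with $f=f(J_c,0)$, for *all* powers $\ell$ of 4.

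As $\ell\to\infty$, the states of Lemma 5 form an equilibrium sequence with $\overline{\mathbb E}|\rho_x-\rho^a|^2\le\eta$. Since $\sqrt\eta=O(R^{-1/8})$, this proves (iii).

Apply (4) to the sequences with $a=0$ and $a=1$. Using $|\rho|^2=1/q+|\rho-\rho^0|^2$ for the first, we get

$$
B_-(J_c)\le\tfrac1q+C\eta,\qquad B_+(J_c)\ge|\rho^1|^2-C\sqrt\eta,\qquad m(J_c)\ge m_0-C\sqrt\eta.
$$

Conversely, by (4), every equilibrium sequence at $J_c$ has $\overline{\mathbb E}w_i\le C\varepsilon$ in the limit. Hence $B_+(J_c)\le|\rho^1|^2+C\sqrt\varepsilon$ and $m(J_c)\le m_0+C\sqrt\varepsilon$. Also $B_-(J)\ge1/q$ for all $J>0$, by concavity and the independence of the spins at $J=0$. This proves (i) and the second half of (ii).

Now let $0<J<J_c$, and take an equilibrium sequence at $J$ that attains $\rho_+(J)$. Along a subsequence, $B[\nu]$ converges to some $B$ with

$$
1/q\le B\le B_-(J_c)\le1/q+C\eta.
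$$

Evaluate these states with the coupling $J_c$. By concavity, their limiting free energy exceeds $f(J_c,0)$ by at most

$$
\tfrac12(J_c-J)\big(B_-(J_c)-B\big)\le C\eta.
$$

Equation (4) at $J_c$ then gives $\overline{\mathbb E}|\rho_x-\rho^0|^2\le C\eta$ in the limit. Thus $m(J)\le C\sqrt\eta$, which completes (ii).

Finally, fix $J>J_0$. Repeat Secs. II C–III D with $J$ in place of both $J_0$ and $J_L$, and with only the $q$ minimizers of $\psi_J$ as labels. Lemma 1 supplies the quadratic bound, and (7) follows from color symmetry alone. The constants now also depend on $J$ and $T$. The two bounds on the magnetization above become $m(J)=m_{\rm MF}(J)+O(R^{-1/8})$. This proves the theorem. $\square$

## IV. SUMMARY AND DISCUSSION

We have proved that the Gaussian RFPM in $d\ge3$ has a first-order transition for every $q\ge3$ at large finite interaction range. The jumps are bounded away from zero on all rays of the phase diagram, from the pure model to the ground state. The tricritical softening expected in Ref. [10] for nearest neighbors therefore does not occur along this transition. For these couplings, the threshold question of Ref. [10] has a definite answer: three states already suffice at $T=0$.

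The theorem also limits how far the numerical results extend. If the nearest-neighbor transitions for $q=3$ and $q=4$ are continuous, as Refs. [9,10] indicate, then dimension, symmetry and field distribution do not determine the order of the transition. It must change with the range of the coupling. This would be a random-field counterpart of the behavior of the pure planar three-state model [13].

Three points remain open. First, $R_0$ has not been estimated, and the theorem neither confirms nor refutes continuity at $R=1$. Second, below $J_c$ we prove that the magnetization is $O(R^{-1/8})$, not that it vanishes. Third, on the ordered side we control the magnetization at $J_c$ and at fixed $J>J_0$, but not uniformly in between. None of these points affects the existence of the discontinuities.

## APPENDIX A: MINIMIZERS OF THE MEAN-FIELD POTENTIAL

Up to an additive constant, $\Phi(v)=\mathbb E\max_\alpha(v_\alpha+\xi_\alpha)$. Here the $\xi_\alpha$ are independent copies of $\Delta g+T\gamma$, with $g$ standard normal and $\gamma$ an independent standard Gumbel variable. Their distribution function $F$ has a smooth log-concave density, so $F$ is log-concave too.

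**The function $\lambda=F'/F$ is strictly convex.** For $\Delta=0$ it is an exponential. For $\Delta,T>0$, differentiating the Gaussian convolution gives $\lambda''(t)=\Delta^{-6}\kappa_3$. Here $\kappa_j$ denotes the $j$th cumulant of the density proportional to $e^{-V(y)}$, with

$$
V(y)=e^{-y/T}+(y-t)^2/2\Delta^2.
$$

The derivative $V'$ is strictly concave. (A similar condition underlies the GHS inequality [21].)

Let $Y$ be the centered variable, and put $p=Y^2-(\kappa_3/\kappa_2)Y-\kappa_2$. This polynomial is orthogonal to all affine functions. Integration by parts gives $\mathbb E[pV']=-\kappa_3/\kappa_2$. Subtract from $V'$ its secant through the two roots of $p$. The remainder has the sign opposite to $p$, so $\mathbb E[pV']<0$ and $\kappa_3>0$.

Letting $T\to0$ shows that $\lambda$ is convex at $T=0$. It is also analytic and not affine, hence strictly convex.

**Reduction to one variable.** The function $\psi_J$ is coercive on the hyperplane $\sum_\alpha\rho_\alpha=1$. Its critical points there satisfy $\rho=\nabla\Phi(J\rho)$, so they lie in the interior of the simplex. Fix a global minimizer, put $v=J\rho$, and define the strictly convex function

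$$
\Lambda(u)=\int\lambda(t-u)\prod_\beta F(t-v_\beta)\,dt.
$$

Since $\partial_\alpha\Phi(v)=\Lambda(v_\alpha)$, every $v_\alpha$ solves $J\Lambda(u)=u$. So the components take at most two values. If they take two values $u_-<u_+$, then $J\Lambda'(u_-)<1<J\Lambda'(u_+)$.

Whenever $v_\alpha=v_\beta=u$, the vector $e_\alpha-e_\beta$ is an eigenvector of the Hessian of $\psi_J$, with eigenvalue $J(1-J\Lambda'(u))$. At a minimum, $u_+$ can therefore occur only once, and the Hessian is positive on differences of the other components.

Hence every minimizer has the form $\rho(y)=(1-y)\rho^0+ye_a$ with $0\le y<1$. Along this line,

$$
\psi_J(\rho(y))-\psi_J(\rho^0)=\Big(1-\frac1q\Big)\int_0^{Jy}N(u)\,du,\qquad N(u)=\frac uJ-M(u).
$$

**The one-variable problem.** We have $M=(qp-1)/(q-1)$, where $p$ now denotes the distribution function of $\max_{\beta\ge2}\xi_\beta-\xi_1$. Its density is a convolution of log-concave densities. So $M'$ is unimodal. Integration by parts gives

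$$
p''(0)=\frac{(q-1)(q-2)}2\int(F')^3F^{q-3}\,dt>0.
$$

This is where $q\ge3$ is used. Since $M(0)=0$ and $M\le1$, the maximum in (2) is attained and exceeds $M'(0)$. The minimum of $\int_0^uN$ over $u\ge0$ is therefore attained at some $u>0$ for every $J\ge J_0$. It is zero for $J=J_0$ and negative for $J>J_0$.

Let $u>0$ be such a minimizer, so that $N(u)=0$. Since $\int_0^uN\le0$ and $N''(0)\ne0$, the function $N$ is negative somewhere in $(0,u)$. Thus $N'$ is negative at one point of $(0,u)$ and positive at a later one. By unimodality of $M'$, it stays positive from there on. So $N'(u)>0$, and the positive minimizer is unique.

At $J=J_0$ we also have $N'(0)>0$. By permutation symmetry, this makes the whole Hessian at $\rho^0$ positive on the hyperplane. All minimizers are thus nondegenerate, and the quadratic bound follows by compactness of the simplex.

Finally, $\Phi$ and its first two derivatives are jointly continuous in $v$ and $T\in[0,1]$. Hence $J_0$ and the nondegenerate minimizers vary continuously with $T$, and the constants at $J_0$ are uniform. $\square$

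## APPENDIX B: FLUCTUATIONS OF DOMAINS OF ARBITRARY SHAPE

We adapt the coarse graining of Ref. [17] to sets with many boundary components. Fix $P=|\Sigma|\ge\ell^{d-1}$.

**Covers.** A connected set of $P'$ blocks meets at most $C(1+P'/u)$ dyadic cubes of side $u$, as one sees by walking around a spanning tree. These cubes form a connected set. The number of connected sets of $N$ cubes containing a given cube is at most $C^N$.

An admissible $\Sigma$ has at most $P/n$ components. So its cover by $u$-cubes has at most $C(P/n+P/u)$ elements, and the number of possible covers is at most

$$
\exp\Big[C\Big(\frac Pu+\frac Pn\ln\ell\Big)\Big]. \tag{B1}
$$

Taking $u=1$ proves the first claim of Lemma 3.

**Coarse graining.** For $t=2^j\le\ell$, let $A_j$ be the union of the dyadic $t$-cubes more than half filled by $A$. Then $A_0=A$, and the last set is $\emptyset$ or $Q$. Append $\emptyset$ to the sequence.

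Call a $2t$-cube *split* if some, but not all, of its $2^d$ children belong to $A_j$. In a split cube, both $A$ and its complement occupy at least $t^d/2$ blocks. By isoperimetry, the cube contains at least $ct^{d-1}$ blocks of $\Sigma$. There are thus at most $CPt^{1-d}$ split cubes, and

$$
|A_j\triangle A_{j+1}|\le CPt.
$$

The set $A_j$ is determined by $A_{j+1}$ and the list of split cubes with their patterns.

We claim that the logarithm of the number of possible lists is at most $C\kappa_j$, where $\kappa_j=P(j+1)t^{1-d}$.

- If $t\ge n^{1/d}$, specify each cube directly. This costs $C\ln\ell\le Cj$ per cube.
- If $t<n^{1/d}$, first specify the cover of $\Sigma$ by cubes of side $u=2t^{d-1}$. By (B1), this costs $CPt^{1-d}$. The cover contains at most $CPt^{1-d}t^{d(d-2)}$ cubes of side $2t$. Choosing at most $CPt^{1-d}$ of them, with their patterns, costs $C\kappa_j$.

Summing over the coarser levels, there are at most $e^{C\kappa_j}$ possible pairs $(A_j,A_{j+1})$. Moreover, $\kappa_j\ge(j+1)(\ell/t)^{d-1}\ge c\ln\ell$.

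**Chaining.** Apply (5) and a union bound over all pairs, all $j$ and all $P\le\ell^d$. Outside an event of probability at most $\ell^{-2}$,

$$
|G(A_j)-G(A_{j+1})|\le C\varepsilon\sqrt{Pt\,\kappa_j}=C\varepsilon P\sqrt{j+1}\;2^{-j(d-2)/2}.
$$

For $d\ge3$ these bounds sum to at most $C\varepsilon P$. This is the step that fails in two dimensions.

Set $Z=\max_A|G(A)|$ on the exceptional event and $Z=0$ otherwise. A union bound over the $2^{\ell^d}$ subsets of $Q$ gives $\mathbb E\max_AG(A)^2\le C\varepsilon^2\ell^{2d}$. By the Cauchy–Schwarz inequality, $\mathbb EZ\le C\varepsilon\ell^{d-1}$. $\square$
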